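\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LAS}{\text{\sc Las}}
\newcommand{\FLAG}{\text{\sc Flag}}
\newcommand{\avg}[1]{[\![#1]\!]}

\title{No Fixed Level of the Lasserre or Flag Algebra Hierarchy\\ Proves Tur\'an's $(3,4)$-Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tur\'an conjectured in 1941 that a $3$-uniform hypergraph in which every four vertices span an edge has density at least $4/9-o(1)$. Semidefinite programs in flag algebras come close to this value, and they improve as they are allowed more vertices.

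We prove that none of these programs reaches it. The program on $N$ vertices has value at most $4/9-\Omega(N^{-6})$. Level $t$ of the Lasserre hierarchy has value at most $4/9-\Omega(t^{-6})$, whatever the size of the hypergraph. Moreover, no exact Cauchy--Schwarz certificate exists even if it may assume that all degrees are equal.

The obstruction is an explicit cubic form in six variables, which appears inside Kostochka's extremal examples. We turn it into a feasible solution by means of moment matrices in almost diagonal form.
\end{abstract}

\section{Introduction}

Semidefinite programming has become a standard source of bounds in extremal combinatorics. Razborov's flag algebras~\cite{Raz07} attach to a density problem one semidefinite program for every $N$, which searches through the Cauchy--Schwarz arguments that involve at most $N$ vertices. These programs are closely related to symmetry-reduced levels of the Lasserre hierarchy~\cite{Las01,RSST18}. Their values converge to the true answer, and for many problems a small $N$ is already exact.

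The method has limits. Hatami and Norin~\cite{HN11} proved that the validity of linear inequalities between graph densities is undecidable, and that some valid inequalities have no sum-of-squares proof. Blekherman, Raymond, Singh and Thomas~\cite{BRST20,BRST22} found simple examples, such as the Blakley--Roy inequality for the path with three edges. These results are the closest to ours. They concern other inequalities, and leave open what happens for the best known hypergraph Tur\'an problem.

\paragraph{Tur\'an's $(3,4)$-Problem.}
A \emph{Tur\'an system} is a $3$-uniform hypergraph in which every four vertices span at least one edge. Tur\'an~\cite{Tur41} constructed systems of density $4/9-o(1)$ and conjectured that this is optimal. Passing to complements, the conjecture says that the Tur\'an density of the tetrahedron $K_4^3$ is $5/9$ (see the survey~\cite{Kee11}).

Razborov's computation with $N=6$ gives the lower bound $0.438334$~\cite{Raz10}, and later computations have improved it (see e.g.~\cite{Bab12}). He also obtained the exact value $4/9$ for systems in which no four vertices span exactly three edges~\cite{Raz10}.

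That restriction excludes the further examples of density $4/9$ found by Brown~\cite{Bro83} and Kostochka~\cite{Kos82}. The abundance of such examples is regarded as an obstacle to the method (see the discussion in~\cite{FRV13}). By itself, however, it does not preclude a certificate: Goodman's bound on monochromatic triangles has infinitely many extremal examples and a proof on three vertices. To our knowledge, the following question has remained open.

\begin{quote}
Is there an $N$ for which the flag algebra program proves Tur\'an's conjecture?
\end{quote}

\subsection{Our Results}
The answer is no. We prove this in two forms.
\begin{enumerate}
\item (Gaps) The flag algebra program on $N$ vertices stays below $4/9$ by $\Omega(N^{-6})$, and level $t$ of the Lasserre hierarchy stays below it by $\Omega(t^{-6})$ (Theorem~\ref{th:gap}). The same holds for Tur\'an's conjectured density for $K_k^3$, for every $k\ge 6$ (Corollary~\ref{cor:k}).
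\item (Degree Constraints) No exact certificate exists even if we allow products of inequalities, the assumption that all degrees are equal, and a multiplier that is positive at Tur\'an's construction (Theorem~\ref{th:degree}).
\end{enumerate}

\paragraph{Almost Diagonal Matrices.}
We write our solution in the form used in Mastrolilli's analysis of min-knapsack~\cite{Mas13}. He expresses a solution of the hierarchy through weights on actual points. After a change of basis, each moment matrix is then a diagonal matrix plus matrices of rank one. A negative term does no harm if it can be made small compared with the positive ones, which he achieves by taking a very small demand.

Tur\'an's problem is also a covering problem, but its coefficients are fixed. We find the small parameter in the extremal examples instead. Our points are random Tur\'an systems, a bounded number of them may receive negative weight, and these are placed extremely close to Tur\'an's construction. The Chebyshev basis takes the role of the M\"obius transform.

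Two further ideas come from real algebraic geometry. Ruling out a sum of squares through the zeros that it must have goes back to Hilbert~\cite{Hil88}, and looking at the lowest order term at a point is an argument used by Scheiderer~\cite{Sch00}. Quantitative degree lower bounds in polynomial optimization appear in~\cite{Ste96,BS24}; see~\cite{BGH26} for recent sharp rates.

\paragraph{Scope.}
Our theorems neither prove nor refute Tur\'an's conjecture. They do not cover $K_5^3$, or multipliers that vanish at Tur\'an's construction. With degree constraints we exclude exact certificates, but we prove no numerical gap.

\paragraph{How to read this paper.}
Section~\ref{sec:def} defines the hierarchies. Section~\ref{sec:cubic} contains the obstruction, and Example~\ref{ex:two} explains where it comes from. Sections~\ref{sec:diag} and~\ref{sec:gap} derive the gaps. Section~\ref{sec:degree} can be read directly after Section~\ref{sec:cubic}.

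\section{The Two Hierarchies: Definition}\label{sec:def}

\paragraph{Lasserre Hierarchy.}
Introduce a $0/1$ variable $X_\tau$ for every triple $\tau\subseteq[n]$. Tur\'an systems are the solutions of the covering constraints
\[
g_Q(X)=\sum_{\tau\subset Q}X_\tau-1\ \ge\ 0\qquad (Q\subseteq[n],\ |Q|=4).
\]

\begin{definition}
A feasible solution at level $t$ is a linear functional $\tilde\E$ on polynomials modulo the relations $X_\tau^2=X_\tau$, such that $\tilde\E[1]=1$ and
\[
\tilde\E[P^2]\ge0\quad(\deg P\le t+1),\qquad \tilde\E[g_QP^2]\ge0\quad(\deg P\le t,\ \text{all }Q).
\]
We write $\LAS_t(n)$ for the minimum of $\tilde\E[\sum_\tau X_\tau]/\binom n3$.
\end{definition}

These are the conditions that the variable and constraint moment matrices be positive semidefinite, with levels numbered as in~\cite{Mas13}.

\paragraph{Flag Algebra Hierarchy.}
A \emph{statistic} with $k$ roots and $r$ free vertices is a real function of labelled Tur\'an systems on $k+r$ vertices. We write it as $F(\mathbf v,\mathbf u)$, where $\mathbf v$ lists the roots and $\mathbf u$ the free vertices. A \emph{square of order $k+2r$} is a function
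\[
A=\chi(\mathbf v)\,F(\mathbf v,\mathbf u)\,F(\mathbf v,\mathbf u'),
\]
where $\mathbf u$ and $\mathbf u'$ are disjoint and $\chi\ge0$ depends only on the system induced on the roots. Let $\langle A\rangle_H$ be the average of $A$ over all injective placements of its vertices in $H$. Let $e(H)$ be the edge density of $H$.

\begin{definition}
For $N\ge4$, $\FLAG(N)$ is the supremum of all $\lambda$ for which there are squares $A_1,\dots,A_m$ of order at most $N$ with
\begin{equation}\label{eq:flag}
e(H)-\sum_i\langle A_i\rangle_H\ \ge\ \lambda\qquad\text{for every Tur\'an system $H$ on $N$ vertices.}
\end{equation}
\end{definition}

This is the usual semidefinite method of~\cite{Raz10,FRV13}. There $\chi$ is the indicator of a type, and the statistics $F$ come from factoring a positive semidefinite matrix indexed by flags.

\section{A Cubic Form in Kostochka's Examples}\label{sec:cubic}

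\subsection{Nine Classes of Vertices}
We use Fon-der-Flaass's description~\cite{FDF88} of Kostochka's examples. The set of \emph{classes} is $\V=\mathbb Z_3\times\{0,1,2\}$. A vertex of class $(a,i)$ lies in \emph{part} $a$ and \emph{layer} $i$.

Given a class for every vertex, join any two vertices in different parts by an arc. The arc between classes $(a,i)$ and $(a+1,j)$ points from part $a$ to part $a+1$, unless $\max(i,j)=1$, in which case it points the other way. A triple is an edge if it lies inside one part, or if one of its vertices sends arcs to both of the others. For a list $c$ of classes, let $H_c$ denote the resulting hypergraph.

\begin{lemma}
Every $H_c$ is a Tur\'an system.
\end{lemma}
\begin{proof}
Suppose that four vertices span no edge. No three of them share a part, and each sends at most one arc to the others. If they meet all three parts, they span five arcs, which is impossible. So they split as $2+2$ and span four arcs, and each sends exactly one. But the two arcs at a vertex of the highest layer present are both outgoing or both incoming.
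\end{proof}

Let $w$ be a probability distribution on $\V$. Write $b_a,x_a,y_a$ for the weights of $(a,0),(a,1),(a,2)$, and put $m_a=b_a+x_a+y_a$. Tur\'an's construction is the point $w^*$ with $b_a=1/3$ and $x=y=0$.

Let $e(w)$ be the probability that three vertices with independent classes form an edge. Let $1/3+D_v$ be the probability that a vertex of class $v$ sends an arc to a random vertex. The rule for the arcs gives
\begin{equation}\label{eq:out}
\tfrac13+D_{(a,0)}=b_{a+1}+y_{a+1}+x_{a-1},\quad
\tfrac13+D_{(a,1)}=m_{a-1}-y_{a-1}+y_{a+1},\quad
\tfrac13+D_{(a,2)}=m_{a+1}.
\end{equation}
Density computations of the following kind appear in~\cite{FDF88,Raz11}.

\begin{lemma}\label{lem:density}
$\displaystyle e(w)-\frac49=\sum_a\Big(m_a-\frac13\Big)^3+3\sum_{v\in\V}w_vD_v^2$.
\end{lemma}
\begin{proof}
The two kinds of edges are disjoint, and at most one vertex of a triple sends arcs to both others. Hence $e(w)=\sum_am_a^3+3\sum_vw_v(1/3+D_v)^2$.

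Put $q=\sum_a(m_a-1/3)^2$. Counting arcs gives $\sum_vw_v(1/3+D_v)=(1-\sum_am_a^2)/2=1/3-q/2$, so $\sum_vw_vD_v=-q/2$. Also $\sum_am_a^3=1/9+q+\sum_a(m_a-1/3)^3$. After substitution, the terms in $q$ cancel.
\end{proof}

\subsection{The Cubic Form}
We regard $z=(x,y)\in\R^6$ as free and set
\begin{equation}\label{eq:slice}
b_a=\tfrac13-x_{a+1}-y_a .
\end{equation}
The weights then sum to one, and $D_{(a,0)}=0$. Define
\[
\delta_a=x_a-x_{a+1},\qquad \eta_a=y_{a+1}-y_{a-1},\qquad \zeta_a=\delta_{a-1}+\eta_a .
\]
These three vectors lie in the plane $\Pi\subset\R^3$ of vectors with sum zero. Every pair $(\delta,\eta)\in\Pi\times\Pi$ arises from some $z\ge0$. Since $m_a=1/3+\delta_a$, equation~\eqref{eq:out} and Lemma~\ref{lem:density} give
\begin{equation}\label{eq:C}
\boxed{\ e(w)-\frac49=C(z):=\sum_a\delta_a^3+3\sum_ay_a\delta_{a+1}^2+3\sum_ax_a\zeta_a^2.\ }
\end{equation}
Only the first sum can be negative. A certificate has to absorb it by rearranging the other two.

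\begin{example}\label{ex:two}
With two layers this can be done. If $y=0$, then
\[
C=\sum_a\delta_a^2\,(x_a+2x_{a+1})=\sum_ax_a\,(\delta_a^2+2\delta_{a-1}^2).
\]
The multiplier $3\delta_{a-1}^2$ of $x_a$ in~\eqref{eq:C} has been replaced by $\delta_a^2+2\delta_{a-1}^2$. The next lemma shows that the third layer forbids every replacement of this kind.
\end{example}

For Section~\ref{sec:degree} we need a slightly more general form. For real $\gamma$, put
\[
C_\gamma=C+\gamma\sum_ax_a\,\frac{\partial C}{\partial x_a}.
\]

\begin{lemma}\label{lem:notsos}
For every real $\gamma$, the sextic form $C_\gamma(u_1^2,\dots,u_6^2)$ is not a sum of squares of polynomials.
\end{lemma}
\begin{proof}
Suppose that it is. The polynomials being squared are cubic forms. Split each of them according to the parities of its exponents, and average over all sign changes of $u$. The cross terms vanish, and we obtain
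\begin{equation}\label{eq:rep}
C_\gamma=\sum_ax_aP_a(z)+\sum_ay_aQ_a(z)+\sum_{i<j<k}c_{ijk}z_iz_jz_k,
\end{equation}
with positive semidefinite quadratic forms $P_a,Q_a$ and with $c_{ijk}\ge0$.

\emph{Step 1: $\gamma=0$.} The part of $C$ of degree $j$ in $x$ is multiplied by $1+j\gamma$ in $C_\gamma$. So adding $s$ to each $x_a$ increases $C_\gamma$ by
\[
3s\sum_a\Big((1+\gamma)\eta_a^2+2(1+2\gamma)\eta_a\delta_{a-1}+(1+3\gamma)\delta_{a-1}^2\Big).
\]
By~\eqref{eq:rep}, $C_\gamma\ge0$ for $z\ge0$. Letting $s\to\infty$, the displayed sum is nonnegative for all $\delta,\eta\in\Pi$. Taking $(\eta_a)_a$ and $(\delta_{a-1})_a$ to be multiples of one vector yields
\[
0\le(1+\gamma)(1+3\gamma)-(1+2\gamma)^2=-\gamma^2 .
\]

\emph{Step 2: the zeros.} The form $C$ vanishes at $(s,s,s,r,r,r)$ for all $s,r>0$. Every term of~\eqref{eq:rep} must vanish there. Thus $c_{ijk}=0$, and $P_a,Q_a$ vanish on the plane spanned by these points. A positive semidefinite form that vanishes on a subspace factors through the quotient. So $P_a$ and $Q_a$ depend only on $(\delta,\eta)$.

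\emph{Step 3: the multipliers.} Add $s$ to each $x_a$ and compare the coefficients of $s$ in~\eqref{eq:C} and~\eqref{eq:rep}. Then do the same for $y$. We get
\[
\sum_aP_a=3\sum_a\zeta_a^2,\qquad\sum_aQ_a=3\sum_a\delta_a^2 .
\]
By positive semidefiniteness again, $P_a$ is a form in $\zeta\in\Pi$ alone, and $Q_a$ is a form in $\delta\in\Pi$ alone.

\emph{Step 4: the contradiction.} Compare the terms of degree two in $y$. This gives $\sum_ax_aP_a(\eta)=3\sum_ax_a\eta_a^2$, so $P_a(\zeta)=3\zeta_a^2$ on $\Pi$. Now set $y=0$. Equations~\eqref{eq:C} and~\eqref{eq:rep} give $\sum_a\delta_a^3=0$ for all $\delta\in\Pi$. This fails for $\delta=(2,-1,-1)$.
\end{proof}

\section{A Pseudo-Distribution in Almost Diagonal Form}\label{sec:diag}

Let $\Delta$ be the simplex of distributions on $\V$. Let $\PP_N$ be the convex cone of functions on $\Delta$ generated by
\[
w^\alpha p(w)^2,\qquad |\alpha|+2\deg p\le N,
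\]
where $w^\alpha$ is a monomial and $p$ is a polynomial.

\begin{lemma}\label{lem:mu}
There is an absolute constant $c_0>0$ with the following property. For every $N\ge4$ there is a signed measure $\mu$ on $\Delta$ such that
\[
\mu(1)=1,\qquad \mu(f)\ge0\ \text{ for all } f\in\PP_N,\qquad \mu(e)\le\tfrac49-c_0N^{-6}.
\]
\end{lemma}

\paragraph{Proof Structure.}
Lemma~\ref{lem:notsos} provides signed weights on a fixed finite set that treat squares of cubics correctly and give $C$ a negative mean. We shrink this set by a factor $\theta/M$, where $M\approx N$. A polynomial of degree $O(M)$ is then a cubic on the set, up to a relative error of order $\theta^4$. So the negative part of the moment matrix has order $\theta^8$, and a diagonal matrix of that order absorbs it. The gain in the objective has order $\theta^6$, which is larger.

\medskip
Throughout the proof, $K$ denotes an absolute constant that may change from line to line. Constants in $O(\cdot)$ are also absolute.

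\paragraph{Coordinates.}
For $u\in B=[-1,1]^6$ put $z_i=u_i^2/8$, and define $b$ by~\eqref{eq:slice}. Then $b_a\in[1/12,1/3]$, so we obtain a point $w(u)\in\Delta$. By~\eqref{eq:C} and Lemma~\ref{lem:notsos},
\[
S(u)=e(w(u))-\tfrac49
\]
is a sextic form that is not a sum of squares.

For $J\subseteq\mathbb Z_3$ put $\rho_J=\prod_{a\in J}\sqrt{b_a}$. These eight functions are smooth on $B$, and $12^{-3}\le\rho_J^2\le1$. Each generator of $\PP_N$, evaluated at $w(u)$, has the form
\begin{equation}\label{eq:gen}
\rho_J(u)^2\,q(u)^2\qquad\text{with $q$ a polynomial of degree at most }N.
\end{equation}
Indeed, each $z_i$ is the square of a linear form, each $b_a$ is quadratic, and $p(w(u))$ has degree at most $2\deg p$.

\paragraph{The Signed Weights.}
The sums of squares form a closed cone in the space of polynomials of degree at most six. So there is a linear functional $\ell$ on this space that is nonnegative on squares and negative on $S$. Add a small multiple of integration over $B$ and rescale. We may then assume that
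\begin{equation}\label{eq:ell}
\ell(S)=-1,\qquad \ell(F^2)\ge c_1\max_BF^2\quad\text{whenever }\deg F\le3,
\end{equation}
for some $c_1>0$. By interpolation on a grid, $\ell(f)=\sum_{\omega\in\Omega}\lambda_\omega f(\omega)$ for a finite set $\Omega\subset B$ and real weights $\lambda_\omega$. All these data are independent of $N$.

\paragraph{(Almost) Diagonalization.}
Let $M\in\{N,N+1\}$ be odd, let $T_j$ be the Chebyshev polynomials, and let $\nu$ be the product arcsine probability measure on $B$. Put
\[
W(u)=\prod_{i=1}^6\Big(\frac{T_M(u_i)}{Mu_i}\Big)^4 .
\]
This is a polynomial of degree at most $4M$ in each variable. For constants $A>0$ and $0<\theta\le1/2$, to be chosen in this order, define
\begin{equation}\label{eq:L}
L(f)=A\theta^8M^6\int W^2f\,d\nu+\sum_{\omega\in\Omega}\lambda_\omega\,(W^2f)\Big(\frac{\theta\omega}{M}\Big).
\end{equation}

Let $q$ have degree at most $N$, and put $g=Wq$. Then $g$ has degree at most $5M$ in each variable. Expand it in the orthonormal product Chebyshev basis of $L^2(\nu)$, and write $\|g\|$ for its norm. In this basis, $L(\rho_J^2q^2)$ is at least the value at $g$ of the quadratic form with matrix
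\begin{equation}\label{eq:almost}
12^{-3}A\theta^8M^6\,I+\sum_{\omega\in\Omega}\lambda_\omega\,G(\omega)G(\omega)^\top .
\end{equation}
Here $G(\omega)$ lists the values of the basis polynomials at $\theta\omega/M$, multiplied by $\rho_J(\theta\omega/M)$. The matrix~\eqref{eq:almost} is almost diagonal in the sense of~\cite{Mas13}.

\begin{lemma}\label{lem:psd}
There is an absolute constant $A$ for which~\eqref{eq:almost} is positive semidefinite for all $M$, $J$ and $\theta$.
\end{lemma}
\begin{proof}
From $T_j(s)=\cos(j\arccos s)$ we have $|T_j^{(k)}(s)|\le K(j+1)^k$ for $|s|\le1/2$ and $k\le4$. There are $(5M+1)^6$ basis polynomials, so Cauchy--Schwarz gives
\[
|\partial^\beta g(u)|\le KM^{|\beta|+3}\|g\|\qquad\big(u\in[-\tfrac12,\tfrac12]^6,\ |\beta|\le4\big).
\]
By the Leibniz rule, the same bound holds for $\rho_Jg$.

Put $F(\omega)=(\rho_Jg)(\theta\omega/M)$ for $\omega\in B$. Write $F=F_3+R$, where $F_3$ is the Taylor polynomial of degree three at the origin. Then
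\[
r:=\max_B|R|\le K(\theta/M)^4M^7\|g\|=K\theta^4M^3\|g\| .
\]
Let $s=\max_B|F_3|$ and $\Lambda=\sum_\omega|\lambda_\omega|$. By~\eqref{eq:ell}, the rank one terms contribute
\[
\sum_\omega\lambda_\omega F(\omega)^2\ \ge\ c_1s^2-2\Lambda sr-\Lambda r^2\ \ge\ -\Big(\frac{\Lambda^2}{c_1}+\Lambda\Big)r^2\ \ge\ -K\theta^8M^6\|g\|^2 .
\]
The diagonal term covers this amount if $A\ge12^3K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mu}]
Fix $A$ as in Lemma~\ref{lem:psd}. Then $L$ is nonnegative on the functions~\eqref{eq:gen}. It remains to estimate $L(1)$ and $L(S)$.

Since $M$ is odd, $|T_M(\sin\phi)|=|\sin M\phi|$. Therefore
\[
W(u)^2\le\prod_i\min\{1,(M|u_i|)^{-8}\},\qquad W(\theta\omega/M)=1+O(\theta^2)\quad(\omega\in B).
\]
For $j\in\{0,6\}$, the integral of $s^j\min\{1,(M|s|)^{-8}\}$ against the arcsine measure is at most $KM^{-j-1}$. As $|S(u)|\le K\sum_iu_i^6$, it follows that
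\[
\int W^2d\nu\le KM^{-6},\qquad\int W^2|S|\,d\nu\le KM^{-12}.
\]
Insert these bounds in~\eqref{eq:L} and use the homogeneity of $S$:
\[
L(1)=\ell(1)+O(\theta^2),\qquad L(S)=\theta^6M^{-6}\big(-1+O(\theta^2)\big).
\]
By~\eqref{eq:ell}, $\ell(1)>0$. Choose an absolute constant $\theta$ so small that $0<L(1)\le2\ell(1)$ and $L(S)\le-\theta^6M^{-6}/2$. The measure $\mu(f)=L(f\circ w)/L(1)$ has all the required properties.
\end{proof}

\section{Gaps for Tur\'an's Problem}\label{sec:gap}

\begin{theorem}[Gap Bounds]\label{th:gap}
Let $c_0>0$ be the constant of Lemma~\ref{lem:mu}.
\begin{enumerate}
\item[(a)] For every $N\ge4$, $\ \FLAG(N)\le4/9-c_0N^{-6}$.
\item[(b)] For every $t\ge0$ and $n\ge4$, $\ \LAS_t(n)\le4/9-c_0(9t+13)^{-6}$.
\end{enumerate}
\end{theorem}

Tur\'an's construction on $n$ vertices has density $4/9-O(1/n)$. So part (b) shows that the Lasserre hierarchy needs level $\Omega(n^{1/6})$ to prove that this construction is optimal.

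For a list $c$ of classes, write $w^c=\prod_iw_{c_i}$. For a statistic $F$ with $r$ free vertices, let $F(c;w)$ be its expected value when the roots have the classes $c$ and the free vertices have independent classes drawn from $w$. This is a polynomial in $w$ of degree at most $r$.

\subsection{Proof of Theorem~\ref{th:gap}(a)}
Suppose that~\eqref{eq:flag} holds, where $A_i$ is built from $\chi_i$ and from a statistic $F_i$ with $k_i$ roots. For $c\in\V^N$, let $s(c)\ge0$ be the slack in~\eqref{eq:flag} at $H_c$. Multiply by $w^c$ and sum over $c$. Given the classes of the roots, the two lists of free vertices of a square are independent. Hence, on $\Delta$,
\[
e(w)-\lambda=\sum_i\sum_{c\in\V^{k_i}}\chi_i(c)\,w^c\,F_i(c;w)^2+\sum_{c\in\V^N}s(c)\,w^c .
\]
The right-hand side lies in $\PP_N$. Applying $\mu$ gives $\lambda\le\mu(e)\le4/9-c_0N^{-6}$. \qed

\subsection{Proof of Theorem~\ref{th:gap}(b)}
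Put $r=3t+3$, and take $\mu$ from Lemma~\ref{lem:mu} with $N=3r+4=9t+13$. Let $\E_w$ denote expectation when the $n$ vertices receive independent classes from $w$ and $X$ is the edge indicator of the resulting system. Define
\[
\tilde\E[P]=\int\E_w[P(X)]\,d\mu(w).
\]
Then $\tilde\E[1]=1$, and the objective value is $\mu(e)$. It suffices to show that $\E_w[gP^2]\in\PP_N$ whenever $\deg P\le t+1$ and $g$ is $1$ or $g_Q$. When $g=1$, put $Q=\emptyset$.

We use Hoeffding's decomposition~\cite{Hoe48}. For $i\notin Q$, let $\E_i$ average over the class of vertex $i$. For $U\subseteq[n]\setminus Q$ put
\[
P_U=\prod_{i\in U}(1-\E_i)\prod_{i\notin U\cup Q}\E_i\;P .
\]
The $\E_i$ are commuting orthogonal projections. So the $P_U$ sum to $P$, and they are pairwise orthogonal once the classes of $Q$ are fixed.

Each monomial of $P$ depends on the classes of at most $r$ vertices. The operator $\E_i$ fixes a function that does not depend on vertex $i$, and otherwise raises the degree in $w$ by at most one. Thus $P_U=0$ for $|U|>r$. Moreover, for fixed classes $c$ of $U\cup Q$, the value $P_U(c;w)$ is a polynomial of degree at most $r$ in $w$. Consequently
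\[
\E_w[gP^2]=\sum_{|U|\le r}\ \sum_{c\in\V^{U\cup Q}}g(c)\,w^c\,P_U(c;w)^2 .
\]
Here $g(c)\ge0$ because $H_c$ is a Tur\'an system. Every term therefore lies in $\PP_{3r+4}$. \qed

\subsection{Larger Cliques}
If every $k$ vertices are required to span an edge, Tur\'an's conjectured minimum density is $4/(k-1)^2$ (see~\cite{Kee11}). Both hierarchies are defined as before.

\begin{corollary}\label{cor:k}
For every $k\ge6$ there is $c_k>0$ such that the flag algebra value on $N\ge k$ vertices is at most $4/(k-1)^2-c_kN^{-6}$. The Lasserre value at level $t\ge1$ is at most $4/(k-1)^2-c_kt^{-6}$.
\end{corollary}
\begin{proof}
Scale the nine weights by $3/(k-1)$. Add $m=k-4\ge2$ new classes, arranged in a cycle, each of weight $1/(k-1)$. The new edges are the triples inside a new class, and those with two vertices in a new class and one in the next.

A set without edges has at most two vertices in each new class, and a class with two is followed by a class with none. So it has at most $m+3=k-1$ vertices in total. The edge density is
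\[
\frac{27\,e(w)+4m}{(k-1)^3}=\frac4{(k-1)^2}+\frac{27}{(k-1)^3}\Big(e(w)-\frac49\Big).
\]
The new weights are positive constants. Hence both proofs above apply with the same measures $\mu$, using $N=3r+k$ in part (b).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{th:gap}(a) uses~\eqref{eq:flag} only for the systems $H_c$. So the gap persists if one forbids every induced subgraph that is absent from Kostochka's examples. In this restricted setting the bound $4/9$ is known to be true: Razborov~\cite{Raz11} proved it for all Fon-der-Flaass systems that come from orientations of complete multipartite graphs. The gap is thus a failure of the relaxation, whatever the truth of Tur\'an's conjecture.
\end{remark}

\section{Tur\'an's Problem with Degree Constraints}\label{sec:degree}

In an optimal Tur\'an system all degrees are asymptotically equal. A certificate may use this fact, as in the differential method of~\cite{Raz07}. It may also multiply inequalities together. We show that an exact certificate still does not exist.

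\paragraph{The Certificates.}
Let $\mathcal A_k$ be the algebra of statistics with $k$ roots and any number of free vertices. A product uses disjoint free vertices for its factors. Two statistics are identified if they agree after adding unused free vertices and symmetrizing over all free vertices. This is the direct sum of Razborov's algebras over the types on $k$ vertices. The map $\avg{\cdot}:\mathcal A_k\to\mathcal A_{k-1}$ makes the last root free.

Let $\mathcal C_k\subseteq\mathcal A_k$ be the smallest family of sets that contains all nonnegative statistics and all elements $F^2$, and is closed under sums, products, and adding, permuting or freeing roots. Let $e\in\mathcal A_0$ be the edge density, and let $d\in\mathcal A_1$ be the normalized degree of the root.

\begin{theorem}\label{th:degree}
There is no identity
\begin{equation}\label{eq:cert}
h\cdot\Big(e-\frac49\Big)=\sigma+\avg{\varphi\cdot(d-e)}
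\end{equation}
with $\sigma\in\mathcal C_0$, $\varphi\in\mathcal A_1$, and $h\in\mathcal A_0$ satisfying $h(w^*)>0$.
\end{theorem}

The theorem also covers the assumption that every degree is at most $4/9$. Indeed, for $\psi\in\mathcal C_1$, an extra term $\avg{\psi\cdot(4/9-d)}$ on the right can be absorbed by replacing $h$ with $h+\avg{\psi}$ and $\varphi$ with $\varphi-\psi$.

\paragraph{Proof Structure.}
We bend the slice~\eqref{eq:slice} so that the three classes of layer $0$ have equal degrees. At Tur\'an's construction, a statistic with one root cannot distinguish the three parts, nor layer $2$ from layer $0$. So the new term can only change $C$ into some $C_\gamma$.

\begin{proof}
Evaluation at $(c;w)$ respects sums and products, and $\avg{F}(c;w)=\sum_vw_vF(c,v;w)$. By induction, every element of $\mathcal C_k$ evaluates, for each $c$, to a member of some $\PP_N$. Suppose that~\eqref{eq:cert} holds. Its evaluation is a polynomial identity on $\Delta$, and hence on the affine hull of $\Delta$. Write $d_v=d(v;w)$ and $\varphi_v=\varphi(v;w)$.

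\emph{The bent slice.} Use coordinates $(z,\varepsilon)\in\R^6\times\Pi$ on the affine hull, with
\[
b_a=\tfrac13-x_{a+1}-y_a+\varepsilon_a .
\]
All the quantities $m_a-1/3$ and $D_v$ are linear forms in $(z,\varepsilon)$, and $D_{(a,0)}=\varepsilon_{a+1}$. So Lemma~\ref{lem:density} gives
\[
e-\tfrac49=\sum_a\varepsilon_a^2+C^*(z,\varepsilon),
\]
where $C^*$ is a cubic form with $C^*(z,0)=C(z)$. By the implicit function theorem, the equation $\nabla_\varepsilon e=0$ has an analytic solution $\varepsilon(z)=O(|z|^2)$ near $z=0$. From now on we work on this surface. There
\[
\Phi(z):=e-\tfrac49=C(z)+O(|z|^4).
\]

\emph{The degrees.} The derivative of $e$ in a direction $\dot w$ with $\sum_v\dot w_v=0$ is $3\sum_v\dot w_vd_v$. Since $\nabla_\varepsilon e=0$, the three classes of layer $0$ have a common degree $\bar d$. Index the coordinates of $z$ by the classes $v$ of layers $1$ and $2$. When $z_v$ grows at unit rate, the total weight of layer $0$ falls at unit rate. Therefore
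\[
\partial_v\Phi=3(d_v-\bar d),\qquad e-\bar d=\sum_vz_v(d_v-\bar d)=O(|z|^3).
\]

\emph{The new term.} At $w^*$ all free vertices lie in layer $0$. Roots of classes $(a,0)$ and $(a,2)$ have the same arcs to such vertices, and the construction is invariant under $a\mapsto a+1$. So $\varphi_v(w^*)$ takes one value on layers $0$ and $2$, and one value on layer $1$.

As $\avg{d-e}=0$, we may subtract a constant from $\varphi$ and assume that these values are $0$ and $\kappa$. Then $\sum_{v\in\V}w_v\varphi_v=O(|z|)$, and
\begin{align*}
\avg{\varphi\cdot(d-e)}&=\sum_{v\in\V}w_v\varphi_v(d_v-\bar d)-(e-\bar d)\sum_{v\in\V}w_v\varphi_v\\
&=\frac\kappa3\sum_ax_a\frac{\partial C}{\partial x_a}+O(|z|^4).
\end{align*}
Now~\eqref{eq:cert} reads
\[
\sigma=h(w^*)\,C_\gamma(z)+O(|z|^4),\qquad\gamma=-\frac{\kappa}{3h(w^*)} .
\]

\emph{The lowest order term.} Substitute $z_i=u_i^2$. Near $u=0$ each $b_a$ is positive and has an analytic square root. Since $\sigma$ evaluates to a member of some $\PP_N$, it becomes a finite sum of squares of analytic functions of $u$.

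This sum is $O(|u|^6)$, so each of the functions is $O(|u|^3)$. Their cubic Taylor terms express $h(w^*)\,C_\gamma(u_1^2,\dots,u_6^2)$ as a sum of squares. As $h(w^*)>0$, this contradicts Lemma~\ref{lem:notsos}.
\end{proof}

\end{document}
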